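\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calB}{\mathcal B}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\newcommand{\calT}{\mathcal T}
\newcommand{\dott}{\,\cdot\,}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
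\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Bounded solutions of the CH-2 system]{Bounded Solutions of the
Two-Component Camassa--Holm System: Jacobi Matrices and Isospectral Tori
without a Sign Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider real-valued solutions $(u,w)$ of the two-component Camassa--Holm
(CH-2) system which are bounded, with all derivatives, on the $(x,t)$-plane.
No sign is imposed on $w$, so the associated spectral problem need not be
self-adjoint. We prove that, except for an explicit family of constant
solutions, the Weyl--Titchmarsh functions are nevertheless those of a bounded
self-adjoint Jacobi matrix. For $\sup w<0$ this gives a bijection between the
nonexceptional solutions and the definite Jacobi matrices.

We also determine all real algebro-geometric solutions that are bounded in
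space and time, on arbitrary, possibly singular, hyperelliptic curves. A
nonsingular curve of genus $n\ge1$ carries such solutions if and only if its
branch points are real and zero lies outside the closed spectral gaps, and the
isospectral set is then the torus $\mathbb{T}^n$.
\end{abstract}

\maketitle

{\scriptsize{\tableofcontents}}

\section{Introduction}\label{s1}

This paper has two goals. One is to show that boundedness in space and time
can replace self-adjointness in the spectral theory of the two-component
Camassa--Holm (CH-2) system. The other is to use this fact to classify the
real-valued solutions with this boundedness property: all algebro-geometric
ones, with no assumption on the curve or on the sign of the second component,
and all solutions whatsoever if the second component is uniformly negative.

In the scaling of \cite{EGHKT} the system reads
\begin{align}
\begin{split}
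& 4u_t-u_{xxt}-2uu_{xxx}-4u_xu_{xx}+24uu_x+w_x=0, \label{1.1}\\
& w_t+4wu_x+2w_xu=0,\quad (x,t)\in\bbR^2.
\end{split}
\end{align}
We write $C_b^\infty$ for the real-valued smooth functions all of whose
derivatives (including the zeroth) are bounded. A \emph{bounded solution}
always means a solution with $u,w\in C_b^\infty(\bbR^2)$.

The system goes back to \cite{OR96}. The sign $w>0$ belongs to shallow water
theory \cite{CI08}. The sign $w<0$ is the one considered in \cite{CLZ06},
where a reciprocal transformation to the first negative AKNS flow and
multi-kink solutions are found; for solitons see \cite{Ma17}, \cite{Wu06}.
Finite-gap reductions for a large class of systems containing \eqref{1.1} are
constructed in \cite{BKM25}, and the study of their noncompact and singular
leaves is proposed in \cite{BKM26}. Related local flows on Hardy spaces appear
in \cite{KT26}, where reality and global existence are left aside. For the
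reality problem for other equations we refer to \cite{DN89}, \cite{Sm86}.

Our point of departure is the work of Eckhardt, Gesztesy, Holden, Kostenko,
and Teschl \cite{EGHKT}. They consider the curve
$y^2=R(z)=\prod_{k=0}^{2n+1}(z-E_k)$ under the assumptions
\begin{equation}
w>0,\qquad E_0<E_1<\dots<E_{2n+1},\qquad
0\in(E_{2\ell},E_{2\ell+1})\text{ for some }\ell, \label{1.2}
\end{equation}
and prove that the real, smooth, bounded solutions of the $n$th stationary
CH-2 equation form a torus $\bbT^n$. The analogous theorem for $w\equiv0$ is
due to Gesztesy and Holden \cite{GH08}. Positivity of $w$ is essential in
\cite{EGHKT}: it makes the underlying Hamiltonian system self-adjoint, and
thereby gives its Weyl--Titchmarsh functions $m_\pm$ the Nevanlinna--Herglotz
property. The inverse spectral theory developed in \cite{Ec17}, \cite{EK20},
\cite{EK23}, \cite{CEK25} admits far rougher coefficients, but it also takes
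$w$ to be nonnegative. We show that for bounded solutions the
Nevanlinna--Herglotz property is forced by the time evolution itself.

In Section \ref{s2} we express \eqref{1.1} as the compatibility condition of
two Riccati equations and construct $m_\pm(z,x,t)$ for large $|z|$, which
requires no sign condition. Section \ref{s3} collects known facts on
quasiconformal maps and Jacobi matrices.

Section \ref{s4} contains our main result, Theorem \ref{t4.4}: \emph{a bounded
solution is either constant with $4u^2+w<0$, or $m_+$ and $-m_-$ extend to
Nevanlinna--Herglotz functions, and hence define a Jacobi matrix $J(x,t)$}.
The proof has two parts. First, $m_+-m_-$ is a multiple of $\zeta_x$, where
$\zeta$ is the quasiconformal solution of
\begin{equation}
\zeta_t=(z-2u)\zeta_x, \label{1.3}
\end{equation}
and the Ahlfors--Bers theorem then continues $m_\pm$ to the upper half-plane,
possibly with branch points but without poles. Second, a continuity argument
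in the parameter of a twofold Darboux transformation determines the sign of
the imaginary part. Beltrami equations have been used before to prove rigidity
of periodic solutions of hydrodynamic-type systems, by Bialy and Mironov
\cite{BM17}. There the coefficient is a complex characteristic speed, whereas
in \eqref{1.3} it contains the free spectral parameter.

In Section \ref{s5} we prove that, the exceptional constants aside,
$(u,w)\mapsto J(0,0)$ maps the bounded solutions with $\sup w<0$ bijectively
onto the positive or negative definite Jacobi matrices (Theorem \ref{t5.5}).
No periodicity, decay, or finite-gap property is assumed. All these solutions
obey the sharp inequality
\begin{equation}
|u_x|+(-w)^{1/2}\le 2|u|. \label{1.4}
\end{equation}
For peakons, a link between the Camassa--Holm equation and finite Jacobi
matrices is known from \cite{BSS01}.

Section \ref{s6} returns to the algebro-geometric case and removes all three
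assumptions in \eqref{1.2}. By Theorem \ref{t6.4}, a real polynomial $R$ of
degree $2n+2\ge4$ belongs to a bounded solution of minimal order $n$ if and
only if its zeros are real and satisfy
\begin{equation}
E_0\le E_1<E_2\le E_3<\dots<E_{2n}\le E_{2n+1},\qquad
0\notin\bigcup_{j=1}^n[E_{2j-1},E_{2j}]. \label{1.5}
\end{equation}
We parametrize the isospectral set in all these cases. For distinct $E_k$ it
is $\bbT^n$, whether $w$ is positive, zero, or negative (Corollary
\ref{c6.5}).

Under \eqref{1.2}, boundedness in $x$ alone suffices in \cite{EGHKT}. For
\eqref{1.5} it does not, as the example in Remark \ref{r6.6} shows. We also
note that outside the algebro-geometric class we identify the range of
$(u,w)\mapsto J(0,0)$ only for $\sup w<0$.

\section{The CH-2 System, Riccati Equations, and Weyl--Titchmarsh Functions}
\label{s2}

In this section we set up the Riccati form of the zero-curvature
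representation in \cite[Sect.~2]{EGHKT}, under the following assumption.

\begin{hypothesis}\label{h2.1}
Let $u,w\in C_b^\infty(\bbR^2)$ solve \eqref{1.1}.
\end{hypothesis}

We abbreviate
\begin{equation}
D=\partial_t+2u\partial_x,\quad \alpha=u_x+2u,\quad
\gamma(x,t)=2\int_0^\infty e^{-2x'}(\alpha^2+w)(x+x',t)\,dx'. \label{2.1}
\end{equation}
The integral curves of $D$ are called characteristics. They exist for all
times.

\begin{lemma}\label{l2.2}
Assume Hypothesis \ref{h2.1}. Then
\begin{align}
\begin{aligned}
u_x&=\alpha-2u, & \gamma_x&=2\gamma-2(\alpha^2+w),\\
D\alpha&=4u\alpha-\alpha^2+w-\gamma,\quad & Dw&=-4(\alpha-2u)w.
\end{aligned}\label{2.2}
\end{align}
Conversely, if smooth functions $u,w,\alpha,\gamma$ satisfy \eqref{2.2}, then
$(u,w)$ solves \eqref{1.1}.
\end{lemma}
\begin{proof}
The first line of \eqref{2.2} follows from \eqref{2.1}, and the equation for
$Dw$ is the second equation in \eqref{1.1}. Using only the first line of
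\eqref{2.2}, one finds with $v=4u-u_{xx}=(2-\partial_x)\alpha$ that
\[
(2-\partial_x)(D\alpha-4u\alpha+\alpha^2-w+\gamma)=v_t+2uv_x+4u_xv+w_x .
\]
The right-hand side is the left-hand side of the first equation in
\eqref{1.1}. Both assertions follow, since $2-\partial_x$ is injective on
bounded functions.
\end{proof}

For $z\in\bbC$ we consider the Riccati equations
\begin{align}
zm_x&=A(m), & A(m)&=2zm-(m-\alpha)^2-w, \label{Rx}\\
Dm&=B(m), & B(m)&=2(z+2u)m-m^2-\gamma. \label{Rt}
\end{align}
They govern $m=\psi_2/\psi_1$ if $\Psi=(\psi_1,\psi_2)^\top$ solves
$\Psi_x=U\Psi$, $D\Psi=V\Psi$, where
\begin{equation}
U=\frac1z\begin{pmatrix}-\alpha-z&1\\-\alpha^2-w&\alpha+z\end{pmatrix},\qquad
V=\begin{pmatrix}-z-2u&1\\-\gamma&z+2u\end{pmatrix}. \label{UV}
\end{equation}
With primes denoting $\partial/\partial m$, one has, identically in $m$ and
$z$,
\begin{equation}
(B'-2u_x)A-A'B+z(4u_xm-\gamma_x)-2(m-\alpha)D\alpha+Dw=0. \label{comp}
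\end{equation}
Indeed, after inserting $u_x=\alpha-2u$ the left-hand side reduces to
\[
z\big[2\gamma-2(\alpha^2+w)-\gamma_x\big]
-2(m-\alpha)\big[D\alpha-4u\alpha+\alpha^2-w+\gamma\big]+\big[Dw+4u_xw\big].
\]
We also record the following consequence of \eqref{2.2}. If $w=-\rho^2$ and
$D\rho=-2u_x\rho$ along a characteristic, then on this characteristic
\begin{equation}
\alpha+\rho\ \text{ and }\ \alpha-\rho\ \text{ solve \eqref{Rt} with }z=0.
\label{zero}
\end{equation}

The reflected pair $(\tilde u,\tilde w)(x,t)=(u,w)(-x,-t)$ is again a bounded
solution. By substitution, $m$ solves \eqref{Rx} for $(u,w)$ if and only if
\begin{equation}
\tilde m(x,t)=(2z+4u-m)(-x,-t) \label{refl}
\end{equation}
solves \eqref{Rx} for $(\tilde u,\tilde w)$.

\begin{lemma}\label{l2.3}
Assume Hypothesis \ref{h2.1}. There is $L>0$, depending only on bounds for
finitely many derivatives of $u,w$, such that for $|z|>L$ and every $t$,
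equation \eqref{Rx} has unique solutions $m_\pm(z,\dott,t)$ with
$|m_+-2z-4u|\le1$ and $|m_-|\le1$. They are smooth in $(x,t)$, holomorphic in
$z$, real for real $z$, and solve \eqref{Rt}. Moreover, $|m_+-m_-|\ge|z|$,
and uniformly in $(x,t)$,
\begin{equation}
m_+=2z+4u+O(z^{-1}),\qquad m_-=\frac{\gamma}{2z}+O(z^{-2}),\qquad z\to\infty.
\label{asym}
\end{equation}
\end{lemma}
\begin{proof}
A bounded function solves \eqref{Rx} if and only if
\begin{equation}
m(x,t)=\frac1z\int_0^\infty e^{-2x'}\big[(m-\alpha)^2+w\big](x+x',t)\,dx'.
\label{int}
\end{equation}
For large $|z|$ the right-hand side is a contraction of the unit ball of
$C_b^1(\bbR^2;\bbC)$ and, for fixed $t$, of the unit ball of
$L^\infty(\bbR)$. Its fixed point $m_-$ is holomorphic in $1/z$, real for real
$z$, and satisfies \eqref{asym}. Doing the same for $(\tilde u,\tilde w)$ and
using \eqref{refl} yields $m_+$.

The functions $\calE_\pm=Dm_\pm-B(m_\pm)$ are bounded. Since
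$\partial_xD=D\partial_x+2u_x\partial_x$, equations \eqref{Rx} and
\eqref{comp} give
\[
\partial_x\calE_\pm=z^{-1}A'(m_\pm)\calE_\pm=\big[\mp2+O(z^{-1})\big]\calE_\pm .
\]
Hence $\calE_\pm=0$ if $L$ is large enough. Smoothness now follows from
\eqref{Rx} and \eqref{Rt}, and the bound on $m_+-m_-$ from \eqref{asym}.
\end{proof}

We call $m_\pm$ the Weyl--Titchmarsh functions of $(u,w)$. The reflection
\eqref{refl} interchanges them. By \eqref{int}, a solution $m$ of \eqref{Rx}
that is bounded uniformly in $x$ and in large $z$ coincides with $m_-$ for
large $z$. In the same way $m_+$ is characterized by boundedness of $m-2z$.
The functions $\delta=m_+-m_-$ and $S=m_++m_-$ satisfy
\begin{gather}
z\delta_x=(2z+2\alpha-S)\delta,\qquad D\delta=(2z+4u-S)\delta, \label{delta}\\
\delta^2=4zS-2zS_x-(S-2\alpha)^2-4w. \label{W}
\end{gather}

Let $\calH$ be the hull of $(u,w)$, that is, the closure of its translates in
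$C^\infty_{\rm loc}(\bbR^2)$. It is a compact metrizable space of bounded
solutions, and the same $L$ serves for all of them. The translate of
$\omega\in\calH$ by $(x,t)$ is denoted by $\omega_{x,t}$. By evaluation at the
origin, $u,w,\alpha,\gamma,m_\pm$ become functions on $\calH$, on which
$\partial_x$ and $D$ act through translations. These functions are continuous,
jointly in $(z,\omega)$ in the case of $m_\pm$, because the iteration for
\eqref{int} converges uniformly.

The next observation will be used twice to construct solutions.

\begin{lemma}\label{l2.4}
Let $X,Y$ be smooth vector fields on an open subset of a real affine Banach
space. Let $u,w,\alpha,\gamma$ be smooth real functions on this set which
satisfy \eqref{2.2} with $X,Y$ in place of $\partial_x,D$, and put $T=Y-2uX$.

$(i)$ If $z\ne0$ and a smooth function $m$ satisfies $zXm=A(m)$ and
$Ym=B(m)$, then $[X,T]m=0$.

$(ii)$ If $[X,T]=0$ and $p$ lies in a compact set invariant under the local
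flows of $X$ and $T$, then $(x,t)\mapsto(u,w)(e^{xX}e^{tT}p)$ is a bounded
solution.
\end{lemma}
\begin{proof}
One has $z[X,T]m=zX(B(m))-Y(A(m))-2(Xu)A(m)$, and this is the left-hand side
of \eqref{comp}. In $(ii)$ the flows are complete on the compact set and
commute, so Lemma \ref{l2.2} applies. All derivatives of the solution are
values of continuous functions on the compact set, and hence are bounded.
\end{proof}

\section{Basic Facts on Quasiconformal Maps and Jacobi Matrices}\label{s3}

Nothing in this section is new. We begin with the measurable Riemann mapping
theorem with parameters \cite{AB60}, combined with interior Schauder
estimates; see \cite[Chs.~5 and 15]{AIM09}. In the variable $x+it$, the
equation $\zeta_t=b\zeta_x$ is the Beltrami equation with coefficient
$(i-b)/(i+b)$. We write $\bbC_+$ for the open upper half-plane.

\begin{theorem}\label{t3.1}
Let $b$ be a smooth function on $\bbR^2$ with values in a compact subset of
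$\bbC_+$. Then there is a unique quasiconformal homeomorphism
$\zeta\colon\bbR^2\to\bbC$ with $\zeta_t=b\zeta_x$, $\zeta(0,0)=0$, and
$\zeta(1,0)=1$. Moreover:

$(i)$ $\zeta$ is a $C^\infty$ diffeomorphism; in particular, $\zeta_x$ has no
zeros.

$(ii)$ The map $b\mapsto\zeta$ is continuous in the $C^\infty_{\rm loc}$
topologies, as long as the values of $b$ stay in a fixed compact subset of
$\bbC_+$.

$(iii)$ If $b=z-v$ with $v$ real, smooth, and bounded, then $\zeta$ and all
its derivatives with respect to $(x,t)$ are holomorphic in $z\in\bbC_+$.
\end{theorem}

A Nevanlinna--Herglotz function is a holomorphic function $f$ on $\bbC_+$ with
$\Im f\ge0$. If such a function is given near infinity by a convergent Laurent
series $cz+d+O(z^{-1})$ with real coefficients, then
\begin{equation}
f(z)=cz+d+\int_\bbR\frac{d\sigma(\lambda)}{\lambda-z} \label{herg}
\end{equation}
with a finite measure $\sigma\ge0$ of compact support. For this and for what
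follows we refer to \cite[Ch.~2 and App.~B]{Te00}.

By a \emph{Jacobi matrix} we mean a bounded real symmetric tridiagonal matrix
$J$ on $\ell^2(I)$ with positive off-diagonal entries, where $I$ is a finite
or infinite interval of $\bbZ$ containing $0$. The index set is part of the
data. Let $e_k$ be the standard basis and $J_\pm$ the compression of $J$ to
$\{k\in I\mid\pm k>0\}$. Let $\sigma_\pm$ be $2J_{0,\pm1}^2$ times the
spectral measure of $J_\pm$ for $e_{\pm1}$, with $\sigma_\pm=0$ if
$\pm1\notin I$. By Favard's theorem, $J\mapsto(J_{0,0},\sigma_+,\sigma_-)$ is
a bijection onto the triples consisting of a real number and two finite
nonnegative measures of compact support. We put
\begin{equation}
m_+^J(z)=2z-2J_{0,0}+\int_\bbR\frac{d\sigma_+(\lambda)}{\lambda-z},\qquad
m_-^J(z)=-\int_\bbR\frac{d\sigma_-(\lambda)}{\lambda-z}. \label{mJ}
\end{equation}
Then $\delta^J=m_+^J-m_-^J$ satisfies
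\begin{equation}
\delta^J(z)=-2\big(e_0,(J-z)^{-1}e_0\big)^{-1},\qquad
\Im\delta^J(z)\ge2\Im z,\quad z\in\bbC_+. \label{green}
\end{equation}
We call $J$ positive (negative) \emph{definite} if its spectrum is contained
in $(0,\infty)$ (in $(-\infty,0)$). Since $-\delta^J(\lambda)/2$ is the Schur
complement of $(J_-\oplus J_+)-\lambda$ in $J-\lambda$, one has for real
$\lambda$,
\begin{equation}
J-\lambda\text{ is positive definite}\iff
\supp(\sigma_++\sigma_-)\subset(\lambda,\infty)\text{ and }\delta^J(\lambda)<0.
\label{schur}
\end{equation}
Negative definiteness corresponds to support in $(-\infty,\lambda)$ and
$\delta^J(\lambda)>0$.

\section{The Nevanlinna--Herglotz Property for Bounded CH-2 Solutions}
\label{s4}

We now prove the main result. The first step is the analytic continuation of
the symmetric functions of $m_+$ and $m_-$.

\begin{lemma}\label{l4.1}
Assume Hypothesis \ref{h2.1}. Then $S$ and $W=\delta^2$ extend from $|z|>L$ to
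continuous functions on $\bbC_+\times\calH$ that are holomorphic in $z$. The
zeros of $W(\dott,\omega)$ in $\bbC_+$ and their multiplicities are
independent of $\omega\in\calH$.
\end{lemma}
\begin{proof}
Fix an element of $\calH$. For $z\in\bbC_+$ let $\zeta(z,x,t)$ be the map of
Theorem \ref{t3.1} with $b=z-2u$. Suppose first that $|z|>L$. By
\eqref{delta}, $\delta_t=((z-2u)\delta)_x$, so there is a function
$g\colon\bbR^2\to\bbC$ with
\[
dg=\delta\,[dx+(z-2u)\,dt]=(\delta/\zeta_x)\,d\zeta .
\]
Since $|\delta|\ge|z|$, $\Im z>0$, and $u$ is bounded, the differential of $g$
has a uniformly bounded inverse. By Hadamard's global inverse function
theorem, $g$ is a diffeomorphism onto $\bbC$. Thus $g\circ\zeta^{-1}$ is a
bijective entire function, and hence affine. This proves
\begin{equation}
\delta(z,x,t)=c(z)\,\zeta_x(z,x,t),\qquad
S=2z+2\alpha-z\,\zeta_{xx}/\zeta_x, \label{4.1}
\end{equation}
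the second formula being a consequence of \eqref{delta}.

By Theorem \ref{t3.1}, the second formula extends $S$ to $\bbC_+\times\calH$
with the stated properties, and \eqref{W} then extends $W$. The quotient
$W/\zeta_x^2$ is independent of $(x,t)$ for $|z|>L$, and therefore for all
$z\in\bbC_+$. Hence $W$ has the same zeros and multiplicities for all
translates of $(u,w)$. Hurwitz's theorem carries this over to their limits,
since $W(\dott,\omega)$ never vanishes identically.
\end{proof}

Let $Z\subset\bbC_+$ be this discrete set of zeros and let $\omega_0=(u,w)$.
The function $W(z,\omega)/W(z,\omega_0)$ is continuous and zero-free on
$\bbC_+\times\calH$ (at points of $Z$, continuity follows from Cauchy's
formula). Hence $\delta(z,\omega)/\delta(z,\omega_0)$ extends to a continuous
square root $q(z,\omega)$ of it, holomorphic in $z\in\bbC_+$. Let $\calK$ be
the connected component of
\[
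\{P=(z,y)\mid z\in\bbC_+\backslash Z,\ y^2=W(z,\omega_0)\}
\]
that contains the points $(z,\delta(z,\omega_0))$, $|z|>L$. It covers
$\bbC_+\backslash Z$ with one or two sheets. The function
\begin{equation}
m(P,\omega)=\tfrac12\big[S(z,\omega)+y\,q(z,\omega)\big],\qquad
P=(z,y)\in\calK,\ \omega\in\calH, \label{4.2}
\end{equation}
is continuous, and it is the analytic continuation of $m_+$ to $\calK$. By
\eqref{4.1} it is smooth along translations, with derivatives holomorphic in
$P$. It therefore solves \eqref{Rx} and \eqref{Rt} for every $P\in\calK$.

Our aim is to show that $\Im m>0$. Let $P_0=(z_0,y_0)\in\calK$ be a point with
$\Im m(P_0,\dott)>0$ on $\calH$. Then there are unique real functions
$\kappa<0$ and $s$ on $\calH$ such that
\begin{equation}
r(z)=\frac{\kappa}{z-s}\quad\text{satisfies}\quad r(z_0)=m(P_0,\dott).
\label{4.3}
\end{equation}
Explicitly, with $m=m(P_0,\dott)$, one has $\kappa=-|m|^2\Im z_0/\Im m$ and
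$s=z_0-\kappa/m$. We set
\begin{equation}
\Theta=\gamma-2\kappa,\qquad \Gamma=(\kappa+\alpha s)^2+ws^2, \label{4.4}
\end{equation}
and claim that, for all $z\neq s$,
\begin{align}
(z-s)^2\,[Dr-B(r)]&=\Theta\,(z-z_0)(z-\overline{z_0}), \label{4.5}\\
(z-s)^2\,[zr_x-A(r)]&=|z_0|^{-2}\,\Gamma\,(z-z_0)(z-\overline{z_0}).
\label{4.6}
\end{align}
Indeed, both left-hand sides are real polynomials in $z$ of degree at most
two. They vanish at $z_0$, because $r(z_0)$ solves \eqref{Rx} and \eqref{Rt}.
The first has $z^2$-coefficient $\Theta$, and the second has constant term
$\Gamma$.

Let $\calO$ be the set of $P_0\in\calK$ for which
\begin{equation}
\Im m(P_0,\dott)>0,\quad \Theta>0,\quad \Gamma>0\quad\text{on }\calH .
\label{4.7}
\end{equation}
The zeros of $m_\pm-r$ are the poles produced by a Darboux transformation at
$z_0$ and $\overline{z_0}$ (cf.\ \cite{MS91}). This motivates the next lemma,
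but its proof uses only \eqref{4.5} and \eqref{4.6}.

\begin{lemma}\label{l4.2}
Let $P_0\in\calO$ and $L'\ge\max(L,|z_0|)$. Then the functions
\[
\Delta_\pm(z,\omega)=(z-s(\omega))\,m_\pm(z,\omega)-\kappa(\omega)
\]
have no zeros with $|z|>L'$, $\omega\in\calH$. Moreover,
$z^{-2}\Delta_+\to2$ and $\Delta_-\to\Theta/2$ as $z\to\infty$, uniformly on
$\calH$.
\end{lemma}
\begin{proof}
The limits follow from \eqref{asym}. Fix a sign, and let $N$ be the set of $z$
with $|z|>L'$ such that $\Delta_\pm(z,\omega)=0$ for some $\omega$. Since
$\calH$ is compact, $N$ is relatively closed in $\{|z|>L'\}$, and by the
limits just stated it is bounded.

Suppose $\Delta_\pm(z,\omega)=0$. Then $z\ne s(\omega)$, as $\kappa\ne0$, and
$f=m_\pm-r$ vanishes at $(z,\omega)$. At this point $Df=B(r)-Dr$ and
$zf_x=A(r)-zr_x$. By \eqref{4.5} and \eqref{4.6} both are nonzero, and
\[
Df/f_x=z\,|z_0|^2\,\Theta/\Gamma .
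\]
If $z$ is not real, the map $(x,t)\mapsto f(z,\omega_{x,t})\in\bbC$ thus has
an invertible differential at the origin. By the implicit function theorem,
$N$ contains a neighborhood of $z$. If $z$ is real, then $f$ is real and
changes sign along the characteristic through $\omega$, so $N$ contains a real
neighborhood of $z$.

Hence $N$ meets each of the four sets $\{|z|>L',\ \pm\Im z>0\}$,
$(L',\infty)$, and $(-\infty,-L')$ in a relatively open, relatively closed,
and bounded subset. These four sets are connected and unbounded, so $N$ is
empty.
\end{proof}

\begin{lemma}\label{l4.3}
Assume Hypothesis \ref{h2.1}. Then $\calO=\calK$. In particular, $\Im m>0$ on
$\calK\times\calH$.
\end{lemma}
\begin{proof}
By compactness of $\calH$, the set $\calO$ is open. For $z_0=i\eta$ with
$\eta\to+\infty$ and $m=m_+$, \eqref{asym} gives $\kappa=-2\eta^2+O(1)$ and
$s=O(1)$. Thus $\Theta=4\eta^2+O(1)$ and $\Gamma=4\eta^4+O(\eta^2)$, and
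$\calO$ is not empty. It remains to show that $\calO$ is closed.

Let $P_j=(z_j,y_j)\in\calO$ converge to $P_*=(z_*,y_*)\in\calK$. We denote the
corresponding functions by $\kappa_j$, $s_j$, and so on, and choose $L'$ in
Lemma \ref{l4.2} independently of $j$. Hurwitz's theorem will be applied on
the disc $\{L'<|z|\le\infty\}$, where $z^{-2}\Delta_{+,j}$ and $\Delta_{-,j}$
are holomorphic and zero-free.

\emph{Step 1: $\kappa_j$ and $s_j$ are uniformly bounded.} Otherwise, along a
subsequence, there are $\omega_j\to\omega$ such that
$\nu_j=|\kappa_j(\omega_j)|+|s_j(\omega_j)|\to\infty$ and
$(\kappa_j,s_j)(\omega_j)/\nu_j\to(\kappa',s')\ne(0,0)$. Then
\[
\nu_j^{-1}z^{-2}\Delta_{+,j}(z,\omega_j)\to
-z^{-2}\big[s'm_+(z,\omega)+\kappa'\big].
\]
The limit vanishes at $z=\infty$. It does not vanish identically, since $m_+$
is not constant. This contradicts Hurwitz's theorem.

\emph{Step 2: $\Theta_j\ge c>0$ uniformly.} Otherwise, along a subsequence,
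there are $\omega_j\to\omega$ with $\Theta_j(\omega_j)\to0$,
$\kappa_j(\omega_j)\to\kappa'$, and $s_j(\omega_j)\to s'$. The limit of
$\Delta_{-,j}(\dott,\omega_j)$ vanishes at infinity, and hence identically.
Thus $m_-(z,\omega)=\kappa'/(z-s')$ for large $z$. Since $m_+=S-m_-$ and
$\calK$ is connected,
\[
m(P,\omega)=S(z,\omega)-\kappa'/(z-s'),\qquad P=(z,y)\in\calK .
\]
On the other hand, passing to the limit in \eqref{4.3} gives
$m(P_*,\omega)=\kappa'/(z_*-s')$. Hence $2m(P_*,\omega)=S(z_*,\omega)$. By
\eqref{4.2} this means $y_*q(z_*,\omega)=0$, which is impossible as
$z_*\notin Z$.

\emph{Step 3: $m_*=m(P_*,\dott)$ has positive imaginary part.} By
\eqref{4.3},
\[
|m(P_j,\dott)|/\Im m(P_j,\dott)=|z_j-s_j|/\Im z_j .
\]
Step 1 therefore yields $|m_*|\le C\,\Im m_*$ on $\calH$. Suppose that
$\Im m_*(\omega)=0$. Then $m_*(\omega)=0$, so $\kappa_j(\omega)\to0$, and
$\gamma(\omega)\ge c$ by Step 2. Along the characteristic through $\omega$,
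with time $\tau$, equation \eqref{Rt} gives
$m_*=-\gamma(\omega)\tau+O(\tau^2)$. For small $\tau\ne0$ this contradicts
$|m_*|\le C\,\Im m_*$.

Consequently $\kappa_*$ and $s_*$ are defined, and they are the uniform limits
of $\kappa_j$ and $s_j$. In particular, $\Theta_*>0$ and $\Gamma_*\ge0$.

\emph{Step 4: $\Gamma_*>0$.} Wherever $s\ne0$ one has
\begin{equation}
\Gamma=s^2\big[(r(0)-\alpha)^2+w\big]. \label{4.8}
\end{equation}
Suppose that $\Gamma_*(\omega)=0$. Then $s_*(\omega)\ne0$, because
$\kappa_*\ne0$. On the characteristic through $\omega$, let $\rho$ solve
$D\rho=-2u_x\rho$ with $\rho=r_*(0)-\alpha$ at $\omega$. By \eqref{4.8} and
\eqref{2.2}, $w=-\rho^2$ on the entire characteristic. The real function
$r_*(0)-\alpha-\rho$ vanishes at $\omega$, and by \eqref{zero} and \eqref{4.5}
its derivative there is $\Theta_*|z_*|^2/s_*^2\ne0$. So it changes sign. For
large $j$, the function $r_j(0)-\alpha-\rho$ then has a zero nearby, and
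$\Gamma_j$ vanishes at this zero by \eqref{4.8}. This contradicts
$P_j\in\calO$.

Thus $P_*\in\calO$, and connectedness of $\calK$ completes the proof.
\end{proof}

For a constant solution one finds $\delta=2(z^2+4uz-w)^{1/2}$. This function
has a branch point in $\bbC_+$ precisely if $4u^2+w<0$. We call such constant
solutions \emph{exceptional}.

\begin{theorem}\label{t4.4}
Assume Hypothesis \ref{h2.1}. Then exactly one of the following holds.

$(i)$ $(u,w)$ is an exceptional constant.

$(ii)$ For every $(x,t)\in\bbR^2$, the functions $\pm m_\pm(\dott,x,t)$ extend
to Nevanlinna--Herglotz functions, and there is a unique Jacobi matrix
$J(x,t)$ such that
\begin{equation}
m_\pm(z,x,t)=m_\pm^{J(x,t)}(z),\qquad u(x,t)=-\tfrac12J(x,t)_{0,0}.
\label{4.9}
\end{equation}
\end{theorem}
\begin{proof}
The two cases exclude each other by the remark preceding the theorem. We apply
Lemma \ref{l4.3} to $(u,w)$ and to the reflected solution. By \eqref{refl},
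reflection replaces $m_+$, $S$, and $W$ by $2z+4u-m_-$, $4z+8u-S$, and $W$,
evaluated at $(-x,-t)$. In particular, it does not change the number of sheets
of $\calK$.

Suppose that $\calK$ has one sheet. Then $m_+$ and $m_-=S-m_+$ extend
holomorphically to $\bbC_+$, the points of $Z$ being removable singularities.
By Lemma \ref{l4.3}, both $m_+$ and $2z+4u-m_-$ are Nevanlinna--Herglotz
functions. Now \eqref{asym}, \eqref{herg}, and \eqref{mJ} give $(ii)$.

Suppose that $\calK$ has two sheets. Adding the values of $m$ on the two
sheets shows that $S$ and $4z+8u-S$ are Nevanlinna--Herglotz functions. Both
equal $2z+4u+O(z^{-1})$ at infinity. By \eqref{herg}, $S-2z-4u$ and its
negative are both Nevanlinna--Herglotz functions, so $S=2z+4u$. Then
\eqref{W} becomes
\[
W=4\big(z^2+4uz-u_x^2-w\big).
\]
Since $\calK$ has two sheets, $W$ has a zero $E\in\bbC_+$. By Lemma
\ref{l4.1}, $E$ does not depend on $(x,t)$. Hence $u=-\Re(E)/2$ and $w=-|E|^2$
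are constant, and $4u^2+w=-(\Im E)^2<0$.
\end{proof}

In case $(ii)$, equations \eqref{Rx} and \eqref{Rt} hold for $m_\pm$ and all
$z\in\bbC_+$. The measures $\sigma_\pm$ of $J(x,t)$ are supported in $[-L,L]$,
have uniformly bounded mass, and are weakly continuous in $(x,t)$, because
their moments are the Laurent coefficients of $m_\pm$ up to sign.

\section{Bounded CH-2 Solutions with Negative $w$ and Definite Jacobi Matrices}
\label{s5}

For uniformly negative $w$, Theorem \ref{t4.4} leads to a complete
classification. We treat the direct problem first.

\begin{hypothesis}\label{h5.1}
Assume Hypothesis \ref{h2.1}. In addition, suppose that $\sup w<0$ and that
$(u,w)$ is not an exceptional constant. Put $\rho=(-w)^{1/2}$.
\end{hypothesis}

\begin{lemma}\label{l5.2}
Assume Hypothesis \ref{h5.1}, and fix a characteristic and $\lambda\in\bbR$.
Let $k_1,k_2$ be bounded real solutions of \eqref{Rt} with $z=\lambda$ on this
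characteristic, and suppose that $d=k_1-k_2$ satisfies $\inf d>0$. Then, at
every point of the characteristic, $m_\pm$ extend holomorphically to the disc
$|z-\lambda|<\varepsilon$ and are real for real $z$ in it. Moreover,
$|\delta|\ge d/2$ on the disc, and
$\{m_+(\lambda),m_-(\lambda)\}=\{k_1,k_2\}$. The radius $\varepsilon>0$
depends only on a lower bound for $d$ and an upper bound for $|k_1|+|k_2|$.
\end{lemma}
\begin{proof}
Since $Dd=(2\lambda+4u-k_1-k_2)d$, the substitution $m=k_j+d\,v$ turns
\eqref{Rt} into
\[
Dv-(-1)^j d\,v=-d\,v^2+2(z-\lambda)(k_j/d+v),\qquad j=1,2 .
\]
The operator on the left has a bounded inverse on the bounded continuous
functions. For small $|z-\lambda|$, the contraction principle thus gives
solutions with $|v|\le1/4$ that are holomorphic in $z$, real for real $z$, and
zero for $z=\lambda$. The resulting solutions $k_j(z)$ of \eqref{Rt} satisfy
$\Re(k_1(z)-k_2(z))\ge d/2$.

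Any other solution $m$ of \eqref{Rt} on the characteristic satisfies
\[
\frac{m-k_1(z)}{m-k_2(z)}
=C\exp\bigg(-\int_0^\tau\big(k_1(z)-k_2(z)\big)\,d\tau'\bigg),\qquad C\ne0 .
\]
So every solution except $k_2(z)$ is asymptotic to $k_1(z)$ as
$\tau\to+\infty$, and every solution except $k_1(z)$ is asymptotic to $k_2(z)$
as $\tau\to-\infty$. For $z\in\bbC_+$, however, $|m_+-m_-|\ge2\Im z$ by
\eqref{green}. Hence $\{m_+(z),m_-(z)\}=\{k_1(z),k_2(z)\}$ on the upper half
of the disc. By continuity the labeling does not depend on $z$.
\end{proof}

\begin{lemma}\label{l5.3}
Assume Hypothesis \ref{h5.1}. Then the spectra of all $J(x,t)$ lie in one
compact interval $\Lambda\subset\bbR\backslash\{0\}$, and
\begin{equation}
2\alpha=m_+(0)+m_-(0),\qquad -4w=\big(m_+(0)-m_-(0)\big)^2. \label{5.1}
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{zero}, Lemma \ref{l5.2} applies on every characteristic with
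$\lambda=0$ and $k_{1,2}=\alpha\pm\rho$. This gives \eqref{5.1}, as well as
an interval $(-\varepsilon,\varepsilon)$, independent of $(x,t)$, which meets
neither $\supp\sigma_\pm$ nor the zeros of $\delta$. The function
$\delta(0,x,t)=\pm2\rho(x,t)$ is continuous and so has a fixed sign. We treat
the positive sign; for the negative sign one moves to the left instead of to
the right in what follows.

Fix a characteristic. Let $\lambda_1\ge\varepsilon$ be the supremum of all
$\lambda$ such that $[0,\lambda)$ is disjoint from $\supp\sigma_\pm$ at every
point of it, and suppose that $\lambda_1<\infty$. For $0\le\lambda<\lambda_1$,
the functions $m_\pm(\lambda)$ are real solutions of \eqref{Rt} that exist for
all times. Therefore
\[
|m_\pm(\lambda)|\le2\lambda_1+4\|u\|_\infty+\|\gamma\|_\infty^{1/2},
\]
since a real solution exceeding this bound blows up in one of the two time
directions. By \eqref{mJ}, $\pm m_\pm(\lambda)$ is nondecreasing in $\lambda$,
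and in particular $\delta(\lambda)\ge2\inf\rho$. The limits as
$\lambda\uparrow\lambda_1$ thus satisfy the assumptions of Lemma \ref{l5.2} at
$\lambda_1$. Its conclusion contradicts the definition of $\lambda_1$.

Hence $\supp\sigma_\pm\subset[-L,-\varepsilon]$. Moreover, $\delta>0$ on
$(-\varepsilon,\infty)$, and $\delta<0$ on $(-\infty,-L)$ by Lemma \ref{l2.3}.
By \eqref{schur} one may take $\Lambda=[-L,-\varepsilon]$.
\end{proof}

Next we consider the inverse problem. Fix a compact interval
$\Lambda\subset\bbR\backslash\{0\}$ and a closed disc, centered on $\bbR$,
which contains $\Lambda$ in its interior and does not contain $0$. Let
$\Omega$ be the complement of this disc in the Riemann sphere. Let $\calB$ be
the real affine Banach space of pairs $(m_+,m_-)$ such that $m_+-2z$ and $m_-$
are bounded holomorphic functions on $\Omega$, real on the real axis, with
$m_-(\infty)=0$. On $\calB$ we define $\alpha$ and $w$ by \eqref{5.1}, and
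\begin{equation}
4u=\lim_{z\to\infty}(m_+(z)-2z),\qquad \gamma=\lim_{z\to\infty}2z\,m_-(z).
\label{5.2}
\end{equation}
The formulas $zXm_\pm=A(m_\pm)$ and $Ym_\pm=B(m_\pm)$ then read
\begin{align}
\begin{split}
Xm_\pm&=2m_\pm-z^{-1}\big(m_\pm-m_+(0)\big)\big(m_\pm-m_-(0)\big),\\
Ym_\pm&=(2z+4u-m_\pm)m_\pm-\gamma .
\end{split}\label{5.3}
\end{align}
The right-hand sides are regular at $0$ and $\infty$, and for the lower sign
they vanish at $\infty$. Thus $X$ and $Y$ are polynomial vector fields on
$\calB$. Expanding $Xm_\pm$ at infinity gives the first line of \eqref{2.2},
and evaluating $Ym_\pm$ at zero gives the second. By Lemma \ref{l2.4}\,$(i)$,
$X$ commutes with $T=Y-2uX$.

\begin{lemma}\label{l5.4}
The set $\calM\subset\calB$ of pairs $(m_+^J,m_-^J)$, where $J$ has its
spectrum in $\Lambda$, is compact and invariant under the flows of $X$ and
$T$.
\end{lemma}
\begin{proof}
By \eqref{schur} and strict monotonicity of $\delta^J$, the set $\calM$ is
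described by the closed conditions that $\supp\sigma_\pm\subset\Lambda$, that
$\delta^J\le0$ to the left of $\Lambda$, and that $\delta^J\ge0$ to the right
of it. Both $J_{0,0}$ and the masses of $\sigma_\pm$ are bounded on $\calM$.
Weak convergence of measures on $\Lambda$ implies convergence of \eqref{mJ} in
$\calB$. So $\calM$ is compact, and so is the subset $\calM_N$ on which each
$\sigma_\pm$ consists of at most $N$ atoms. The union of the $\calM_N$ is
dense in $\calM$, as one sees by compressing $J$ to $I\cap[-N,N]$.

At a point of $\calM_N$, the functions $Xm_\pm$ and $Tm_\pm$ are rational.
Their only poles are at the atoms of $\sigma_\pm$ and have order at most two.
Such functions are precisely the variations of \eqref{mJ} produced by varying
$J_{0,0}$ and the positions and (positive) masses of the atoms. Hence $X$ and
$T$ induce smooth vector fields in these finitely many parameters, and for
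short times their integral curves consist of pairs $(m_+^J,m_-^J)$ with $J$
finite of fixed size.

The smallest and largest eigenvalues of a finite $J$ are the extreme zeros of
$\delta^J$, and they lie outside the convex hull of the atoms. At such a point
$z\neq0$, the value $\delta^J(z)$ obeys the linear homogeneous equations
\eqref{delta}, with $X,Y$ in place of $\partial_x,D$. So these two eigenvalues
do not move, and the integral curves stay in $\calM_N$ for short times. Since
$\calM_N$ is compact, they do so for all times. Density and continuous
dependence on initial data finish the proof.
\end{proof}

\begin{theorem}\label{t5.5}
The map $(u,w)\mapsto J(0,0)$ is a bijection from the set of solutions
satisfying Hypothesis \ref{h5.1} onto the set of all positive or negative
definite Jacobi matrices. Moreover,
\begin{equation}
u(x,t)=-\tfrac12\big(e_0,J(x,t)e_0\big),\qquad
w(x,t)=-\big(e_0,J(x,t)^{-1}e_0\big)^{-2}. \label{5.4}
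\end{equation}
\end{theorem}
\begin{proof}
Definiteness is contained in Lemma \ref{l5.3}, and \eqref{5.4} follows from
\eqref{4.9}, \eqref{5.1}, and \eqref{green}.

Let two solutions have the same $J(0,0)$, and choose $\Lambda$ as in Lemma
\ref{l5.3} for both. Each of them gives a continuous map
$(x,t)\mapsto(m_+,m_-)\in\calM$. By \eqref{asym} and \eqref{5.1}, the
functions $u,w,\alpha,\gamma$ of the solution are the values of the
corresponding functions on $\calB$. The integrated forms of \eqref{Rx} and
\eqref{Rt} hold for large $z$, and hence in $\calB$. So each of the two maps
is the orbit of the same point under the flows of $X$ and $T$, and the
solutions coincide.

Conversely, let $J$ be definite, with spectrum in $\Lambda$. By Lemmas
\ref{l5.4} and \ref{l2.4}, the orbit of $(m_+^J,m_-^J)$ defines a bounded
solution. By \eqref{5.1} and \eqref{green} it satisfies
$w\le-\min_{\lambda\in\Lambda}\lambda^2<0$. The pairs on the orbit solve
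\eqref{Rx}, with $m_+-2z$ and $m_-$ uniformly bounded for large $z$. They are
therefore the Weyl--Titchmarsh functions of this solution. In particular, the
solution is not exceptional, and $J(0,0)=J$.
\end{proof}

\begin{corollary}\label{c5.6}
Under Hypothesis \ref{h5.1}, inequality \eqref{1.4} holds on $\bbR^2$, with
equality exactly where $\sigma_+=0$ or $\sigma_-=0$. In particular, a bounded
solution with $\sup w<0$ that violates \eqref{1.4} at a single point is
constant.
\end{corollary}
\begin{proof}
If $J$ is positive definite, then $u<0$ and $\delta(0)<0$, so that
$m_\pm(0)=\alpha\mp\rho$. By \eqref{mJ},
\[
2|u|-\rho\pm u_x=\int_\bbR\frac{d\sigma_\pm(\lambda)}{\lambda}\ge0 .
\]
If $J$ is negative definite, then $u>0$ and $m_\pm(0)=\alpha\pm\rho$, and one
obtains $2|u|-\rho\mp u_x=\int|\lambda|^{-1}d\sigma_\pm(\lambda)$.
\end{proof}

\section{Real Algebro-Geometric CH-2 Solutions and Their Isospectral Sets}
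\label{s6}

We finally apply Theorem \ref{t4.4} to algebro-geometric solutions, again
without a sign condition on $w$. Fix $n\in\bbN$. In zero-curvature form
\cite[Sect.~2]{EGHKT}, the $n$th stationary CH-2 equation for
$u,w\in C_b^\infty(\bbR)$ asks for polynomials $F,G,H$ in $z$, with
coefficients in $C_b^\infty(\bbR)$, such that
\begin{align}
\begin{split}
zF_x&=-2(\alpha+z)F+2G,\\
zG_x&=-(\alpha^2+w)F-H,\\
zH_x&=2(\alpha+z)H+2(\alpha^2+w)G.
\end{split}\label{6.1}
\end{align}
Here $F$ and $G$ are monic of degrees $n$ and $n+1$, and $\deg H\le n$. Real
polynomials of this shape will be called a \emph{triple}. (Since \eqref{6.1}
is real and linear, complex coefficients would not produce further real
solutions.) With $U$ as in \eqref{UV}, the system \eqref{6.1} can be written
as
\begin{equation}
M_x=UM+MU^\top,\qquad M=\begin{pmatrix}F&G\\G&-H\end{pmatrix}. \label{6.2}
\end{equation}
The polynomial
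\[
R(z)=G^2+FH=-\det M=\prod_{k=0}^{2n+1}(z-E_k)
\]
is independent of $x$, and elimination of $G$ and $H$ gives, as in
\cite{EGHKT},
\begin{equation}
-\tfrac12z^2FF_{xx}+\tfrac14z^2F_x^2+\big[z^2+z(4u-u_{xx})-w\big]F^2=R(z).
\label{6.3}
\end{equation}

If $F(z_0,\dott)\equiv0$ for some $z_0\in\bbC$, then by \eqref{6.1} also $G$
and $H$ vanish identically at $z_0$. Canceling the corresponding real factor
lowers $n$. If there is no such $z_0$, we call the solution of \eqref{6.1}
\emph{minimal}. This is automatic if $R$ has simple zeros.

\begin{definition}\label{d6.1}
Let $R$ be a real monic polynomial of degree $2n+2$. Then $\Iso(R)$ is the set
of all pairs $u,w\in C_b^\infty(\bbR)$ which admit a minimal solution of
\eqref{6.1} with $G^2+FH=R$ and which are the values at $t=0$ of a bounded
solution of \eqref{1.1}. It carries the $C^\infty_{\rm loc}$ topology.
\end{definition}

Let $y=R^{1/2}=z^{n+1}+\cdots$ near infinity. The roots $(G\pm y)/F$ of
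$Fm^2-2Gm-H=0$ solve \eqref{Rx}, by \eqref{6.1}. The characterization
following Lemma \ref{l2.3} shows that
\begin{equation}
m_\pm=\frac{G\pm y}{F},\quad\text{and hence}\quad
F=\frac{2y}{\delta},\quad G=\frac{FS}{2},\quad H=-Fm_+m_- . \label{6.4}
\end{equation}
In particular, the solution and $R$ determine the triple.

\begin{lemma}\label{l6.2}
If $\Iso(R)$ is not empty, then the zeros of $R$ are real and can be labeled
so that \eqref{1.5} holds. Moreover, the triple of every element of $\Iso(R)$
satisfies, for all $x$,
\begin{equation}
(-1)^{n-\ell}M(\lambda)\ge0,\qquad
\lambda\in[E_{2\ell},E_{2\ell+1}],\quad \ell=0,\dots,n. \label{6.5}
\end{equation}
\end{lemma}
\begin{proof}
An element of $\Iso(R)$ is not constant, since otherwise $F=2y/\delta$ would
be independent of $x$, contrary to minimality. So case $(ii)$ of Theorem
\ref{t4.4} applies, and $4R=\delta^2F^2$ on $\bbC_+$ with $\Im\delta>0$. A
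zero of $R$ in $\bbC_+$ would be a zero of $F(\dott,x)$ for every $x$. Thus
$R$, and with it $F$, has only real zeros. We label them
$E_0\le\dots\le E_{2n+1}$ and $\mu_1(x)\le\dots\le\mu_n(x)$. The boundary
values of $\arg\delta\in(0,\pi)$ give
\[
0\le\#\{k\mid E_k>\lambda\}-2\,\#\{j\mid\mu_j(x)>\lambda\}\le2
\]
for all but finitely many real $\lambda$. Equivalently,
\begin{equation}
E_{2j-1}\le\mu_j(x)\le E_{2j},\qquad j=1,\dots,n. \label{6.6}
\end{equation}
By minimality, the continuous function $\mu_j$ is not constant. Hence
$E_{2j-1}<E_{2j}$, and $\mu_j$ takes some value in $(E_{2j-1},E_{2j})$. As
long as it stays there, it is a simple zero of $F$, and \eqref{6.1} gives the
Dubrovin equation in the form
\[
|\mu_j\,\mu_{j,x}\,F_z(\mu_j)|=2|G(\mu_j)|=2R(\mu_j)^{1/2}.
\]
So $|\mu_{j,x}|$ is bounded away from zero while $\mu_j$ is in a compact
subset of the open gap. It follows that $\mu_j$ takes every value in
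$(E_{2j-1},E_{2j})$.

The second condition in \eqref{1.5} therefore follows once we show that
$\inf_x|F(0,x)|>0$. Write $F=p_0+p_1z+p_2z^2+\cdots$ and $v=4u-u_{xx}$. The
lowest coefficients in \eqref{6.3} are
\begin{align}
R(0)&=-wp_0^2,\qquad R'(0)=vp_0^2-2wp_0p_1, \label{6.7}\\
\tfrac12R''(0)&=-\tfrac12p_0p_{0,xx}+\tfrac14p_{0,x}^2+p_0^2+2vp_0p_1
-w\big(p_1^2+2p_0p_2\big). \label{6.8}
\end{align}
If $R(0)\ne0$ or $R'(0)\ne0$, then \eqref{6.7} bounds $|p_0|$ from below.
Otherwise $R''(0)\ne0$, because the ordering already proved excludes triple
zeros, and $w=0$ wherever $p_0\ne0$. By \eqref{6.6}, and since $0$ is now one
of the $E_k$, the function $p_0$ does not change sign. Taylor's formula then
gives $p_{0,x}^2\le2\|p_{0,xx}\|_\infty|p_0|$. Thus the right-hand side of
\eqref{6.8} is $O(|p_0|)$ on the nonempty set $\{p_0\ne0\}$, so that
$|p_0|\ge c>0$ on this set. By continuity the set is all of $\bbR$. This
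proves \eqref{1.5}.

Finally, let $\lambda\in[E_{2\ell},E_{2\ell+1}]$, $\lambda\ne0$. Then
$\det M(\lambda,x)\ge0$, and by \eqref{6.2} the matrices $M(\lambda,x)$,
$x\in\bbR$, are congruent to each other. By minimality $F(\lambda,x)\ne0$ for
some $x$, and by \eqref{6.6} its sign is $(-1)^{n-\ell}$. This gives
\eqref{6.5}. The case $\lambda=0$ follows by continuity, since by \eqref{1.5}
an interval $[E_{2\ell},E_{2\ell+1}]$ containing $0$ is not a single point.
\end{proof}

For the converse, assume \eqref{1.5}, and let $\calT(R)$ be the set of all
triples with $G^2+FH=R$ that satisfy \eqref{6.5}.

\begin{lemma}\label{l6.3}
Assume \eqref{1.5}. Then $\calT(R)$ is compact, and its elements satisfy
\eqref{6.6}. Every element is the value at $x=0$ of a solution of \eqref{6.1}
whose coefficients $(u,w)$ are the values at $t=0$ of a bounded solution of
\eqref{1.1}.
\end{lemma}
\begin{proof}
Write $F=z^n+f_1z^{n-1}+\cdots$, $G=z^{n+1}+g_1z^n+g_2z^{n-1}+\cdots$, and
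$H=-\gamma z^n+\cdots$. With $\Pi(z)=\prod_{\ell=0}^n(z-E_{2\ell})$, condition
\eqref{6.5} yields
\[
\frac{M(z)}{\Pi(z)}=\begin{pmatrix}0&1\\1&0\end{pmatrix}
+\sum_{\ell=0}^n\frac{N_\ell}{z-E_{2\ell}},\qquad N_\ell\ge0,
\]
where $\sum_\ell(N_\ell)_{1,1}=1$ and $\sum_\ell(N_\ell)_{2,2}=\gamma$. Hence
$|(N_\ell)_{1,2}|\le\gamma^{1/2}$, and $|g_2|\le C(1+\gamma^{1/2})$. But
$2g_1$ and $g_1^2+2g_2-\gamma$ are coefficients of $R$. So $\gamma$, and with
it every $N_\ell$, is bounded, and the closed set $\calT(R)$ is compact. Since
$F/\Pi$ has nonnegative residues, the zeros of $F$ are real, with
$E_{2j-2}\le\mu_j\le E_{2j}$. The same argument with the nodes $E_{2\ell+1}$
gives $E_{2j-1}\le\mu_j\le E_{2j+1}$. This proves \eqref{6.6}, and by
\eqref{1.5} also $F(0)\ne0$.

On the open set of all triples with $F(0)\ne0$, define $\gamma$ as above and
\begin{equation}
2u=g_1-f_1,\qquad \alpha=G(0)/F(0),\qquad \alpha^2+w=-H(0)/F(0). \label{6.9}
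\end{equation}
Put $XM=UM+MU^\top$ and $YM=VM+MV^\top$. Thus $X$ is given by \eqref{6.1}, and
\[
YF=2G-2(z+2u)F,\quad YG=-\gamma F-H,\quad YH=2\gamma G+2(z+2u)H .
\]
By \eqref{6.9}, the right-hand sides of \eqref{6.1} are divisible by $z$, and
both $X$ and $Y$ respect the degrees and the normalization of triples. So they
are smooth vector fields. They preserve $R=-\det M$, since $U$ and $V$ have
trace zero. The leading coefficients of $XF$, $XG$, $XH$ give the first line
of \eqref{2.2}, and the values of $YF$, $YG$, $YH$ at $z=0$ give the second.
For large $z$, the functions $m_\pm=(G\pm y)/F$ satisfy $zXm_\pm=A(m_\pm)$ and
$Ym_\pm=B(m_\pm)$. Lemma \ref{l2.4}\,$(i)$ and \eqref{6.4} now show that $X$
commutes with $T=Y-2uX$.

For real $\lambda\ne0$, both flows change $M(\lambda)$ by congruences. They
therefore preserve \eqref{6.5}, the point $\lambda=0$ again being covered by
continuity. Hence $\calT(R)$ is invariant, and Lemma \ref{l2.4}\,$(ii)$
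applies.
\end{proof}

\begin{theorem}\label{t6.4}
Let $R$ be a real monic polynomial of degree $2n+2$, $n\in\bbN$. Then
$\Iso(R)$ is nonempty if and only if the zeros of $R$ are real and satisfy
\eqref{1.5}. In this case, evaluation of the triple at $x=0$ is a bijection
from $\Iso(R)$ onto the set of those $(F,G,H)\in\calT(R)$ that have no common
zero. Moreover, all elements of $\Iso(R)$ satisfy
\begin{equation}
\begin{cases}
\inf w>0&\text{if }0\in(E_{2\ell},E_{2\ell+1})\text{ for some }\ell,\\
w\equiv0&\text{if }0\in\{E_0,E_{2n+1}\},\\
\sup w<0&\text{if }0\notin[E_0,E_{2n+1}].
\end{cases}\label{6.10}
\end{equation}
\end{theorem}
\begin{proof}
Necessity of \eqref{1.5} is Lemma \ref{l6.2}, which also shows that the triple
lies in $\calT(R)$ for all $x$. A common zero $z_0$ of a triple in $\calT(R)$
is nonzero, and by the linear equation \eqref{6.2} it persists for all $x$.
Hence minimality is equivalent to the absence of common zeros at $x=0$, and
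surjectivity follows from Lemma \ref{l6.3}.

Putting $z=0$ in \eqref{6.1} gives the last two formulas in \eqref{6.9}. So
the triple of an element of $\Iso(R)$ is an integral curve of $X$. Its value
at $x=0$ therefore determines $\alpha$ and $w$, and $\alpha$ determines the
bounded function $u$. This proves injectivity. Relation \eqref{6.10} follows
from $w=-R(0)/F(0)^2$.

It remains to show that \eqref{1.5} implies $\Iso(R)\neq\emptyset$. Choose
\begin{equation}
\mu_j\in(E_{2j-1},E_{2j}),\qquad y_j\in\bbR,\qquad y_j^2=R(\mu_j),\qquad
j=1,\dots,n. \label{6.11}
\end{equation}
Let $F=\prod_j(z-\mu_j)$. Let $G$ be the monic polynomial of degree $n+1$ with
$g_1=-\frac12\sum_kE_k$ and $G(\mu_j)=y_j$. Then $H=(R-G^2)/F$ is a polynomial
of degree at most $n$. On $[E_{2\ell},E_{2\ell+1}]$ one has $\det M\ge0$ and
$(-1)^{n-\ell}F>0$, which is \eqref{6.5}. Since $y_j\ne0$, the triple has no
common zero.
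\end{proof}

\begin{corollary}\label{c6.5}
Suppose that $R$ has simple zeros. If they are all real and $0$ lies in none
of the intervals $[E_{2j-1},E_{2j}]$, $j=1,\dots,n$, then $\Iso(R)$ is
homeomorphic to $\bbT^n$. Otherwise $\Iso(R)$ is empty.
\end{corollary}
\begin{proof}
The last statement is part of Theorem \ref{t6.4}. Assume \eqref{1.5}. A common
zero of $F,G,H$ would be a multiple zero of $R$. So the flow of $X$ defines a
continuous bijection from the compact set $\calT(R)$ onto $\Iso(R)$, which is
thus a homeomorphism. Next, $(F,G,H)\mapsto(\mu_j,G(\mu_j))_{j=1}^n$ maps
$\calT(R)$ continuously into the product of the $n$ circles
$\{(\mu,y)\in[E_{2j-1},E_{2j}]\times\bbR\mid y^2=R(\mu)\}$. The closed gaps
are disjoint, so the construction following \eqref{6.11} also works when
$\mu_j$ is an endpoint, with \eqref{6.5} holding at the endpoints by
continuity. This construction inverts the map, which is therefore a
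homeomorphism.
\end{proof}

The first case of \eqref{6.10} gives the torus of \cite{EGHKT}, and the second
that of \cite{GH08}. Corollary \ref{c6.5} adds the third case and shows that
on nonsingular curves there are no others. We close by showing that the
condition on the time evolution in Definition \ref{d6.1} cannot be omitted
from Theorem \ref{t6.4}.

\begin{remark}\label{r6.6}
The following example is modeled on the exponential sums in
\cite[Sect.~4]{CLZ06}, with complex exponents. Let
$\chi(\xi)=1+\frac12\cos\xi$, so that $\chi>0$ and $\chi+\chi'>0$. Introduce
$x=\frac12(\xi+\ln\chi)$ as a new variable and put, for $k=0,\pm1$,
\begin{gather*}
\lambda_k=\frac1{1+ik},\qquad c_k=\frac{e^{ik\xi}}{4^{|k|}\chi},\qquad
\alpha=-\frac{\chi}{\chi+\chi'},\\
u=-\frac12\sum_k\lambda_kc_k,\qquad w=-\alpha^2 .
\end{gather*}
Then $\sum_kc_k=1$, $\xi_x=-2\alpha$, and
$\lambda_kc_{k,x}=-2(\alpha+\lambda_k)c_k$. It follows that $\alpha=u_x+2u$
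and that
\[
G=\prod_k(z-\lambda_k),\qquad F=G\sum_k\frac{c_k}{z-\lambda_k},\qquad H=0
\]
is a minimal solution of \eqref{6.1} with $n=2$. Thus $(u,w)$ is a real,
smooth, $\pi$-periodic solution of the second stationary CH-2 equation with
$w<0$, and $R=G^2$ has the nonreal zeros $(1\pm i)/2$. By Theorem \ref{t6.4},
it is not the initial value of any bounded solution of \eqref{1.1}.
\hfill$\diamond$
\end{remark}

\end{document}
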